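\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\rev}{\operatorname{rev}}
\newcommand{\M}[1]{\mathcal{M}_{0,#1}}
\newcommand{\ser}[1]{k\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{The pentagram congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Markarian's theorem that the
pentagram relations and the pentagon equation have the same
solutions among normalized group-like series with reversal.
A direct calculation identifies the pentagram relations with the
pentagon equation modulo a right ideal. The
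Poincar\'e--Birkhoff--Witt theorem turns this congruence into an
equality. The argument also shows that the reversal hypothesis
can be omitted.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the pentagram relations introduced by Markarian
in \cite{Pentagram}. They are two families of quadratic equations
for the coefficients of a series in two noncommuting variables,
found by comparing Hodge-theoretic calculations on $\M{5}$.
The main result of that paper, \cite[Theorem~3]{Pentagram}, says
that a normalized group-like series with reversal satisfies them
exactly when it satisfies Drinfeld's pentagon equation. Here we
deduce this from the defining relations of the spherical braid
Lie algebra.

In \cite{Pentagram}, the two implications have separate proofs.
The pentagon is derived from the pentagram relations by iterating
a matrix identity over five rotations. The converse is geometric.
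It constructs a relative homology class with completed path
coefficients, uses the rational asphericity of $\M{5}$ to compare
this class with iterated semi-holonomy, and returns to coefficients
through a logarithmic direct image and a Hodge-theoretic change of
frames. We know of no other proof.

Our argument rests on one observation: the pentagram relations are
the pentagon equation read modulo the right ideal generated by the
residues $r_{12},r_{23},r_{45}$
(Corollary~\ref{cor:congruence}). The implication that required
geometry is then the passage from an equality to a congruence.
For the other implication, the lowest term of the pentagon error
is a Lie element of this ideal, and a forgetful projection shows
that it vanishes. This proves the equivalence
(Theorem~\ref{thm:main}) and also removes the reversal hypothesis
(Corollary~\ref{cor:reversal}). We take only definitions from
\cite{Pentagram}. Apart from basic facts on group-like elements,
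the external tools are the Poincar\'e--Birkhoff--Witt theorem and
the case of the diamond lemma with no ambiguities to check.

Several ingredients have been used before. Our normal form is the
standard decomposition attached to a forgetful map
$\M{5}\to\M{4}$. The associated free module of rank three and its
matrix representation appear in the work of Enriquez and Furusho
\cite[Section~5]{EnriquezFurusho}, who follow Deligne and Terasoma.
Two such decompositions are compared, in dual form, by Oi and Ueno
\cite{OiUeno}, and by Furusho \cite{FurushoConfluence} in his proof
that the confluence relations are equivalent to the pentagon.
A different weakening of the pentagon, equivalent to regularized
double shuffle, is the homological pentagon equation of
\cite{Convolution}. Passing to the lowest term of an error and
forgetting a strand are familiar devices in the theory of
associators; see \cite{Drinfeld,FurushoPentagon}.

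Section~\ref{sec:algebra} states the equations and gives the normal
form, Section~\ref{sec:congruence} proves the congruence, and
Section~\ref{sec:pentagon} deduces the equivalence.

\section{The residue algebra}
\label{sec:algebra}

\subsection{The equations}

Fix a field $k$ of characteristic zero; in \cite{Pentagram},
$k=\mathbb C$.

\begin{definition}[Residue algebra]
Let $\mathfrak p$ be the graded Lie algebra with generators
$a,b,c,d,e$ of degree one and relations
\begin{equation}
\begin{gathered}
{}[a,c]=[a,d]=[b,d]=[b,e]=[c,e]=0,\\
[a,b]+[b,c]+[c,d]+[d,e]+[e,a]=0.
\end{gathered}
\label{eq:relations}
\end{equation}
It is the spherical braid Lie algebra on five strands, with
generators $r_{12}$, $r_{23}$, $r_{34}$, $r_{45}$, $r_{15}$.
Write $U$ for its enveloping algebra and $R$ for the degree
completion of $U$. The span of the relations is stable under the
substitution
\[
\sigma(a,b,c,d,e)=(b,a,e,d,c)
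\]
and under reversal of words. We obtain an automorphism $\sigma$
and an anti-automorphism $\rev$ of $R$.
\end{definition}

Let $A=1+A_0e_0+A_1e_1\in\ser{e_0,e_1}$. It is \emph{normalized}
if it has no linear terms, and \emph{group-like} if it is so for
the coproduct making $e_0,e_1$ primitive. The \emph{reversal
relation} and the \emph{pentagon equation} are, respectively,
\begin{gather}
A(e_0,e_1)A(e_1,e_0)=1,
\label{eq:reversal}\\
A(b,c)A(d,e)A(a,b)A(c,d)A(e,a)=1.
\label{eq:pentagon}
\end{gather}
Put $T=\rev A$ and $F=\rev A_1$, so that
\begin{equation}
T=1+e_0\rev(A_0)+e_1F.
\label{eq:first-letter}
\end{equation}

\begin{definition}[Pentagram relations]
Following \cite[Subsections~3.3--3.4]{Pentagram}, put
\[
X=\begin{pmatrix}a&0\\1&d\end{pmatrix},\qquad
Y=\begin{pmatrix}e&c(d-a-b)\\0&e-b-c\end{pmatrix}.
\]
In a product of $m$ such matrices, the $(i,j)$ entry is homogeneous
of degree $m+j-i$, so $F(X,Y)$ converges. Put
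\begin{gather*}
f_1=F(X,Y)_{11},\qquad f_2=F(X,Y)_{21},\qquad H=1+cF(b,c),\\
S_1=(1+ef_1)H,\qquad S_2=f_2H.
\end{gather*}
The \emph{pentagram relations} for $A$ are the equalities
\begin{equation}
S_1=\sigma(S_1),\qquad S_2=\sigma(S_2)
\label{eq:pentagram}
\end{equation}
in $R$.
\end{definition}

In \cite{Pentagram} these are called the upper and lower pentagram
coefficient relations, and $F,S_1,S_2$ are denoted by
$\mathcal F_A,S_A^{(1)},S_A^{(2)}$.

\subsection{A normal form and a right ideal}

Put $h=d-a$, and take $b,c,h,d,e$ as generators. The five
commutation relations give $[a,b]=[b,h]$ and $[c,d]=[c,h]$, so the
sixth relation becomes $[b,h]+[b,c]+[c,h]+[h,e]=0$. Thus
\eqref{eq:relations} is equivalent to
\begin{gather}
db=bd,\qquad dc=c(d-h)+hc,\qquad dh=hd,
\label{eq:d-rules}\\
eb=be,\qquad ec=ce,\qquad eh=b(h+c)+c(h-b)+h(e-b-c).
\label{eq:e-rules}
\end{gather}

\begin{lemma}[Normal form]
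\label{lem:normal-form}
Every $u\in R$ has a unique expression
\[
u=u_0+bu_1+cu_2+hu_3,\qquad
u_0\in\ser{d,e},\quad u_1,u_2,u_3\in R.
\]
\end{lemma}

\begin{proof}
We use the following case of the diamond lemma
\cite[Theorem~1.2]{Bergman}. Suppose that the defining relations
of an algebra express distinct words of length two as combinations
of lexicographically smaller words of length two, and that no
letter is both the last letter of a left side and the first letter
of a left side. Then the words containing no left side form a basis.

For the order $b<c<h<d<e$, this applies to
\eqref{eq:d-rules}--\eqref{eq:e-rules}. A basis of $U$ therefore
consists of the words in $b,c,h$ followed by words in $d,e$. Those
not lying in $k\langle d,e\rangle$ are obtained, each exactly once,
by prefixing $b$, $c$, or $h$ to an arbitrary basis word. This
proves the assertion in each degree.
\end{proof}

\begin{definition}
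Put
\[
N=aR+bR+dR=hR+bR+dR.
\]
This is a right ideal of $R$, and $\sigma(N)=N$.
\end{definition}

\begin{lemma}[Independence]
\label{lem:independence}
If $v,q\in R$ and $ecv+ehq\in N$, then $v=q=0$.
\end{lemma}

\begin{proof}
Define a linear map $\partial:R\to R$ by $\partial u=u_2$, in the
notation of Lemma~\ref{lem:normal-form}. It vanishes on $bR+hR$.
By \eqref{eq:d-rules},
\[
du=du_0+b(du_1)+c(au_2)+h(cu_2+du_3),
\]
so $\partial(du)=a\,\partial u$. Hence $\partial N\subset aR$.
On the other hand, \eqref{eq:e-rules} gives
\[
\partial(ecv+ehq)=ev+(h-b)q=ev+(d-b)q-aq.
\]
Consequently $ev+(d-b)q\in aR$. Applying $\sigma$, we get
$c\,\sigma(v)+h\,\sigma(q)\in bR$. Uniqueness in
Lemma~\ref{lem:normal-form} forces $\sigma(v)=\sigma(q)=0$.
\end{proof}

\section{The congruence}
\label{sec:congruence}

In this section $A$ is any series with constant term $1$. All
congruences are modulo right ideals with finitely many homogeneous
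generators. Membership in such an ideal is tested degree by degree,
so congruences may be summed in convergent series. They may be
multiplied on the right by any element. A congruence modulo $xR$
may also be multiplied on the left by an element commuting with $x$.

\subsection{Eliminating the matrices}

\begin{lemma}
\label{lem:rows}
One has
\[
f_1\equiv F(a,e)\pmod{cR},\qquad
f_1+hf_2\equiv F(d,e)\pmod{bR}.
\]
\end{lemma}

\begin{proof}
The rows $\lambda=(1,0)$ and $\mu=(1,h)$ satisfy
\[
\begin{aligned}
\lambda X&=a\lambda,&\qquad
\lambda Y&=e\lambda+\bigl(0,\,c(h-b)\bigr),\\
\mu X&=d\mu,&
\mu Y&=e\mu-\bigl(0,\,b(h+c)\bigr).
\end{aligned}
\]
The second line uses the last relations in \eqref{eq:d-rules} and
\eqref{eq:e-rules}. Now $a,e$ commute with $c$, and $d,e$ commute
with $b$. Induction on the length of a word $w$ therefore gives,
entry by entry,
\[
\begin{aligned}
\lambda\,w(X,Y)&\equiv w(a,e)\,\lambda\pmod{cR},\\
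\mu\,w(X,Y)&\equiv w(d,e)\,\mu\pmod{bR}.
\end{aligned}
\]
Sum with the coefficients of $F$ and take first entries.
\end{proof}

\begin{rem}
Left multiplication by $d$ and $e$ preserves the free right module
$bR\oplus cR\oplus hR$ and its submodule $bR$. On the quotient, in
the basis $c,h$, it has matrices $X',Y'$ satisfying $CX'=XC$ and
$CY'=YC$, where $C=\operatorname{diag}(c,1)$. Thus $X,Y$ are a
rescaled block of a representation of the kind used in
\cite[Section~5]{EnriquezFurusho}. This explains the choice of the
two rows.
\end{rem}

\subsection{The reflection differences}

Put
\[
\Delta_1=S_1-\sigma(S_1),\qquad \Delta_2=S_2-\sigma(S_2).
\]

\begin{prop}
\label{prop:differences}
One has $\Delta_1\in ecR$ and
\begin{equation}
T(d,e)T(b,c)-T(d,c)T(a,e)\equiv\Delta_1+eh\,\Delta_2\pmod N.
\label{eq:differences}
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:rows}, $ef_1\equiv eF(a,e)$ modulo $ecR$. Since
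$c$ commutes with $F(a,e)$, multiplying out $S_1$ gives
\[
S_1\equiv1+eF(a,e)+cF(b,c)\pmod{ecR}.
\]
Both the right side and the element $ec=ce$ are fixed by $\sigma$.
Hence $\Delta_1\in ecR$.

Next, $b$ commutes with every series in $d,e$. Using
Lemma~\ref{lem:rows} once and \eqref{eq:first-letter} twice, we find
\[
\begin{aligned}
S_1+ehS_2&=\bigl(1+e(f_1+hf_2)\bigr)H\\
&\equiv\bigl(1+eF(d,e)\bigr)H&&\pmod{bR}\\
&\equiv T(d,e)H&&\pmod{dR}\\
&\equiv T(d,e)T(b,c)&&\pmod{bR}.
\end{aligned}
\]
In particular, $S_1+ehS_2\equiv T(d,e)T(b,c)$ modulo $N$. By
\eqref{eq:e-rules},
\[
eh\equiv c(h-b)=c(d-b)-ac\equiv\sigma(eh)\pmod N.
\]
Applying $\sigma$ therefore gives
\[
\sigma(S_1)+eh\,\sigma(S_2)\equiv T(d,c)T(a,e)\pmod N,
\]
and subtraction proves \eqref{eq:differences}.
\end{proof}

\begin{cor}[The pentagram congruence]
\label{cor:congruence}
A series $A$ with constant term $1$ satisfies the pentagram
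relations if and only if
\begin{equation}
W:=T(a,b)T(d,e)T(b,c)-T(d,c)T(a,e)
\label{eq:error}
\end{equation}
lies in $N$.
\end{cor}

\begin{proof}
Since $T(a,b)-1\in N$, the element $W$ is congruent modulo $N$ to
the left side of \eqref{eq:differences}. Writing $\Delta_1=ecv$, we
have $W\equiv ecv+eh\Delta_2$. By Lemma~\ref{lem:independence},
this lies in $N$ exactly when $\Delta_1=\Delta_2=0$.
\end{proof}

\section{Pentagon and reversal}
\label{sec:pentagon}

\subsection{From congruence to equality}

From now on $A$ is normalized and group-like. The same then holds
for $T$. The logarithms of $A$ and $T$ are Lie series without
linear terms, so both series become $1$ when either argument is
set to zero.

The substitution
\[
\pi(a,b,c,d,e)=(e_0,e_1,0,0,e_1)
\]
respects \eqref{eq:relations} and defines a degree-preserving
homomorphism $\pi:R\to\ser{e_0,e_1}$. It corresponds to forgetting
the fourth marked point.

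\begin{lemma}
\label{lem:equality}
If the element $W$ of \eqref{eq:error} lies in $N$, then $W=0$.
\end{lemma}

\begin{proof}
Suppose that $W\ne0$, and let $w$ be its lowest nonzero homogeneous
component. Normalization gives $\deg w\ge2$. Write
\eqref{eq:error} as $W=g_1-g_2$. Both products are group-like, and
so is $g_1g_2^{-1}=1+Wg_2^{-1}$. The lowest term of its logarithm
is $w$. Hence $w$ is primitive, that is, $w\in\mathfrak p$.

Let $\mathfrak n\subset\mathfrak p$ be the Lie subalgebra generated
by $a,b,d$. Since $W\in N$, we have $w\in\mathfrak nU$. Choose an
ordered basis of $\mathfrak p$ in which a basis of $\mathfrak n$
comes first. By the Poincar\'e--Birkhoff--Witt theorem, the ordered
monomials form a basis of $U$. Thus
$U=\bigoplus_mU(\mathfrak n)m$, where $m$ runs over the ordered
monomials in the remaining basis elements, and $\mathfrak nU$ is
spanned by the ordered monomials whose first factor is in
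$\mathfrak n$. It follows that
$\mathfrak p\cap\mathfrak nU=\mathfrak n$, so $w\in\mathfrak n$.
As $d$ commutes with $a,b$ and $\deg w\ge2$, we can write
$w=\psi(a,b)$ for a Lie polynomial $\psi$.

Finally,
\[
\pi(W)=T(e_0,e_1)T(0,e_1)T(e_1,0)-T(0,0)T(e_0,e_1)=0.
\]
Hence $\psi(e_0,e_1)=\pi(w)=0$. This gives $w=0$, a contradiction.
\end{proof}

\begin{theorem}[{\cite[Theorem~3]{Pentagram}}]
\label{thm:main}
Let $A$ be a normalized group-like series satisfying
\eqref{eq:reversal}. Then $A$ satisfies the pentagon equation
\eqref{eq:pentagon} if and only if it satisfies the pentagram
relations \eqref{eq:pentagram}.
\end{theorem}

\begin{proof}
Applying $\rev$ turns \eqref{eq:pentagon} into
\[
T(e,a)T(c,d)T(a,b)T(d,e)T(b,c)=1,
\]
and \eqref{eq:reversal} into $T(e_1,e_0)=T(e_0,e_1)^{-1}$. Moving
the first two factors to the right side, we see that the pentagon
equation is $W=0$. This is equivalent to $W\in N$ by
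Lemma~\ref{lem:equality}, and hence to the pentagram relations by
Corollary~\ref{cor:congruence}.
\end{proof}

\begin{rem}
Group-likeness, normalization, and the assumption on $k$ enter only
through Lemma~\ref{lem:equality}. Thus pentagon and reversal imply
the pentagram relations for any series with constant term $1$ over
any commutative ring.
\end{rem}

\subsection{Removing the reversal hypothesis}

\begin{cor}
\label{cor:reversal}
For a normalized group-like series, each of \eqref{eq:pentagon} and
\eqref{eq:pentagram} implies \eqref{eq:reversal}. Consequently
Theorem~\ref{thm:main} holds without the reversal hypothesis.
\end{cor}

\begin{proof}
The image of \eqref{eq:pentagon} under $\pi$ is
\eqref{eq:reversal}; this implication is known from
\cite{FurushoPentagon}. Suppose instead that \eqref{eq:pentagram}
holds. Corollary~\ref{cor:congruence} and Lemma~\ref{lem:equality}
do not use reversal, so $W=0$. Therefore
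\[
0=\pi\sigma(W)=T(e_1,e_0)T(e_0,e_1)-1.
\]
Reversing words gives \eqref{eq:reversal}.
\end{proof}

\begin{rem}
The Knizhnik--Zamolodchikov associator is normalized and group-like
and satisfies the pentagon equation \cite{Drinfeld}. It therefore
satisfies the pentagram relations. This recovers the relations
between multiple zeta values in \cite[Theorem~2]{Pentagram} without
Hodge theory.
\end{rem}

\end{document}
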